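\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large A Short Proof of the Low Temperature Asymptotics\\[1mm]
for a Driven Chain of Anharmonic Oscillators}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A finite anharmonic chain is placed between two heat reservoirs.
Rey-Bellet and Thomas showed that at low temperature its steady state obeys
the variational principle of Freidlin and Wentzell. We give a short proof.
The process is observed at the multiples of one long time, and the result
follows from Kac's formula and a single two-sided estimate. Their theorem
also compares the rate function with the energy. We show that this comparison
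can fail when there are several wells, and we prove it with an additive
correction.
\end{abstract}

\section{Introduction}

Our subject is the model of heat conduction of Eckmann, Pillet and
Rey-Bellet \cite{EPR1,EPR2}, a chain of $n$ oscillators in $\R^d$ whose ends
are attached to reservoirs at temperatures $T_1$ and $T_n$. For
$T_1\ne T_n$ the steady state is in general not explicit. Rey-Bellet and
Thomas \cite{RT} proved that it behaves like $\exp(-W^{(\eta)}/\eps)$ as the
mean temperature $\eps$ tends to zero, where $W^{(\eta)}$ solves a variational
problem. Our aim is to prove this using no probabilistic tools beyond
Schilder's theorem, the contraction principle and the Markov property.

The chain has the Hamiltonian
\[
H(p,q)=\frac{|p|^2}{2}+U(q),\qquad
U(q)=\sum_{i=1}^nU^{(1)}(q_i)+\sum_{i=1}^{n-1}U^{(2)}(q_i-q_{i+1}),
\]
with smooth potentials. The reservoirs enter through two auxiliary variables
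$r=(r_1,r_n)\in\R^{2d}$ and two constants $\gamma,\lambda>0$. Put
$\Lambda q=(q_1,q_n)$. The energy of a point $x=(p,q,r)$ of
$X=\R^{2d(n+1)}$ is
\[
G(x)=H(p,q)+\frac{|r|^2}{2\lambda^2}-r\cdot\Lambda q
=\frac{|p|^2}{2}+\Phi(q)+\frac{|r-\lambda^2\Lambda q|^2}{2\lambda^2},
\]
where $\Phi(q)=U(q)-\lambda^2|\Lambda q|^2/2$. As in \cite{EPR2}, the
potentials are confining, in the sense that
\begin{equation}\label{conf}
\Phi(q)\to\infty\quad\text{as }|q|\to\infty .
\end{equation}
Write $T_1=\eps(1+\eta)$ and $T_n=\eps(1-\eta)$, with $|\eta|<1$ fixed, and
let $\Theta$ be the block matrix $\mathrm{diag}(1+\eta,1-\eta)$. The equations
of motion are
\begin{equation}\label{sde}
\dot q=\nabla_pG,\qquad \dot p=-\nabla_qG,\qquad
dr=-\gamma\lambda^2\nabla_rG\,dt+(2\eps\gamma\lambda^2\Theta)^{1/2}dw ,
\end{equation}
where $w$ is a Wiener process in $\R^{2d}$. We call the solutions with
$\eps=0$ \emph{free trajectories}.

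A path $\phi=(p,q,r):[0,T]\to X$ which has a square integrable derivative and
satisfies the first two equations in \eqref{sde} has the \emph{action}
\begin{equation}\label{action}
I^{(\eta)}(\phi)=\frac{1}{4\gamma\lambda^2}\int_0^T f\cdot\Theta^{-1}f\,dt,
\qquad f=\dot r+\gamma\lambda^2\nabla_rG .
\end{equation}
All other paths have infinite action. Let $V^{(\eta)}_T(x,y)$ be the infimum
of the action over paths from $x$ to $y$ of duration $T$. The \emph{cost} of
going from $x$ to $y$ is $V^{(\eta)}(x,y)=\inf_{T>0}V^{(\eta)}_T(x,y)$. When an
argument is a set, we take the infimum over that set. The superscript $\eta$
will often be omitted.

The rest points of the free dynamics form the critical set
$K=\{\nabla G=0\}$. Two of them are \emph{equivalent} if $V(x,y)=V(y,x)=0$.
Let $B(\rho)$ be the open $\rho$-neighborhood of $K$, and $\tau_\rho$ its
hitting time. We work under the two conditions of \cite{RT}.

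\begin{itemize}
\item \textbf{K1} For each $\eps>0$ there is an invariant probability measure
$\mu_\eps$. The set $K$ consists of finitely many equivalence classes
$K_1,\dots,K_L$, each compact. For all $\rho,\eps_0>0$, the mean
$E_x\tau_\rho$ is bounded for $0\le\eps\le\eps_0$ and $x$ in any compact set.
\item \textbf{K2} $U^{(2)}$ is strictly convex: its Hessian is everywhere
positive definite.
\end{itemize}

\begin{remark}
We have written the hypotheses in the form in which \cite{RT} uses them. The
uniformity in $x$ is used there in the proof of Theorem~3.3, and strict
convexity is used to make $\nabla U^{(2)}$ a diffeomorphism. Confinement is
printed in \cite{RT} for $U$, whereas \eqref{conf} is condition \textbf{H3} of
\cite{EPR2}. Remark~\ref{rem:conf} shows that, given \textbf{K1}, the two can
differ for at most one value of $\lambda^2$, and that the proof in \cite{RT}
also requires \eqref{conf}.
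\end{remark}

An $\{i\}$-graph on $\{1,\dots,L\}$ has no cycles, no arrow leaving $i$, and
one arrow leaving each other vertex. Define
\begin{align}
W_i^{(\eta)}&=\min_{\{i\}\text{-graphs }\Gamma}\
\sum_{(k\to l)\in\Gamma}V^{(\eta)}(K_k,K_l),\nonumber\\
W^{(\eta)}(x)&=\min_i\bigl(W^{(\eta)}_i+V^{(\eta)}(K_i,x)\bigr)
-\min_jW^{(\eta)}_j .\label{W}
\end{align}

\begin{theorem}\label{main}
Assume \textbf{K1} and \textbf{K2}. For every nonempty bounded open set
$D\subset X$,
\begin{equation}\label{ldp}
\lim_{\eps\to0}\eps\log\mu_\eps(D)=-\inf_{x\in D}W^{(\eta)}(x).
\end{equation}
Moreover
\begin{equation}\label{eq0}
W^{(0)}=G-\min G,
\end{equation}
and, with $m=\min_jW^{(0)}_j$,
\begin{equation}\label{comp}
\frac{G-\min G}{1+|\eta|}-\frac{2|\eta|\,m}{1-\eta^2}\ \le\ W^{(\eta)}\ \le\
\frac{G-\min G}{1-|\eta|}+\frac{2|\eta|\,m}{1-\eta^2}.
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem~1.4 of \cite{RT}, with three differences. No regularity of
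$\partial D$ is needed. The minus sign in \eqref{ldp}, lost there by a
misprint, is restored. Finally, \eqref{comp} is stated there without the terms
containing $m$. These terms vanish when there is a single well, that is, when
one class can be reached from all the others at zero cost. In general they
cannot be omitted: Proposition~\ref{counter} gives a chain for which both
inequalities of \cite{RT} are false.
\end{remark}

\begin{remark}
The proof in \cite{RT} follows Freidlin and Wentzell \cite[Chapter~6]{FW}, as
do later extensions such as \cite{Ma}. It tracks the process back and forth
between the boundaries of two nested neighborhoods of $K$. For degenerate
noise this calls for the recurrence theory of hypoelliptic diffusions, exit
time estimates, control paths which keep clear of given surfaces, and a second
cost function for paths avoiding the other classes.

We use instead the chain of returns to one neighborhood of $K$ in discrete
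time. This device is Kifer's \cite{Ki1,Ki2}; see \cite{AIMM} for a version on
unbounded domains. Our simplification is to choose the time step \emph{after}
the neighborhood, and to take it long. Resting at a critical point costs
nothing, so every transition we need then fits into one step. Its path is not
observed during that step and has nothing to avoid. None of the four
ingredients above is then needed, and one estimate covers both the transitions
between classes and the visits to $D$, even if $D$ meets $K$.

Resting at an equilibrium is a familiar idea. It is also used by Puhalskii
\cite{Pu}, who passes to the limit in flux balance equations. His theorem
assumes exponential tightness, a locally finite set of equilibria, and cheap
paths in both directions between any two nearby points. We assume none of
these.
\end{remark}

Section~\ref{sec:control} collects what we need about paths and their cost.
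In Section~\ref{sec:measure} we prove \eqref{ldp}. Section~\ref{sec:rate}
contains the proof of \eqref{eq0} and \eqref{comp}, followed by the
counterexample.

\section{Large deviations and the cost function}\label{sec:control}

\subsection{Sample paths}\label{sec:paths}

Write \eqref{sde} as $dx=Y(x)\,dt+\sqrt\eps\,\sigma\,dw$, with a constant
matrix $\sigma$. Its solution is obtained by putting $g=\sqrt\eps\,w$ in
\begin{equation}\label{int}
\phi(t)=x+\int_0^tY(\phi(s))\,ds+\sigma g(t).
\end{equation}
The paths of finite action are obtained by putting $g(t)=\int_0^tu\,ds$ with a
\emph{control} $u\in L^2$, and then $I(\phi)=\frac12\int|u|^2dt$.

Let $g$ be any continuous function with $g(0)=0$, and let $\bar r$ be the
$r$-component of $\phi-\sigma g$. Since $\dot H=r\cdot\Lambda p$ and the drift
of $r$ is linear, the quantity $R=H-\min H+|q|^2+|\bar r|^2$ satisfies
$\dot R\le c(R+|g|^2)$. So solutions of \eqref{int} exist for all times, and on
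$[0,T]$ they are bounded for bounded $(x,g)$. By Gronwall's inequality,
\emph{$\phi$ depends continuously on $(x,g)$} in the uniform topology on
$[0,T]$.

\begin{lemma}\label{paths}
Let $C\subset X$ be compact. If $F$ is a closed and $O$ an open set of
continuous paths on $[0,T]$, then
\begin{align*}
\limsup_{\eps\to0}\eps\log\sup_{x\in C}P_x(F)
&\le-\inf\{I(\phi):\phi\in F,\ \phi(0)\in C\},\\
\liminf_{\eps\to0}\eps\log\inf_{x\in C}P_x(O)
&\ge-\sup_{x\in C}\,\inf\{I(\phi):\phi\in O,\ \phi(0)=x\}.
\end{align*}
\end{lemma}

\begin{proof}
By Schilder's theorem \cite[Theorem~5.2.3]{DZ}, $\sqrt\eps\,w$ satisfies the
large deviation principle with the good rate function
$\frac12\int|\dot g|^2dt$. Such a principle is carried along by continuous maps
\cite[Theorem~4.2.1]{DZ}. If $\eps_k\to0$ and $x_k\to x$, apply the map
$(x,g)\mapsto\phi$ to $(x_k,\sqrt{\eps_k}\,w)$. The processes started at $x_k$
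thus satisfy the principle with rate $I$ on paths starting at $x$, and rate
$\infty$ elsewhere. If one of the two bounds failed, it would fail along some
such sequence, since $C$ is compact.
\end{proof}

\subsection{Time reversal}

The next two observations are taken from \cite[Section~4]{RT}. First, by
\eqref{action},
\begin{equation}\label{Icomp}
(1+|\eta|)^{-1}I^{(0)}\le I^{(\eta)}\le(1-|\eta|)^{-1}I^{(0)} .
\end{equation}
In particular the classes $K_i$ do not depend on $\eta$. Second, let
$J(p,q,r)=(-p,q,r)$ and $\tilde\phi(t)=J\phi(T-t)$. Passing from $\phi$ to
$\tilde\phi$ preserves the equations for $p$ and $q$ and changes the sign of
$\dot r$. Hence, for a path of finite action,
\begin{equation}\label{rev}
I^{(0)}(\phi)-I^{(0)}(\tilde\phi)=\int_0^T\dot r\cdot\nabla_rG\,dt
=G(\phi(T))-G(\phi(0)).
\end{equation}
Applying \eqref{Icomp} and \eqref{rev} on $[0,t]$ gives
\begin{equation}\label{energy}
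G(\phi(t))\le G(\phi(0))+2I(\phi),\qquad 0\le t\le T.
\end{equation}
Note that $J$ fixes every point of $K$.

\subsection{Continuity and finiteness of the cost}

\begin{proposition}\label{cost}
\emph{(i)} The functions $V_T$ and $V$ are upper semicontinuous on
$X\times X$.

\emph{(ii)} For all $x,y$ we have $V(x,K)=0$ and $V(x,y)<\infty$.
\end{proposition}

\begin{proof}
(i) We use the linear test of control theory \cite[Section~3.1]{Co}. Let the
control $u$ steer $x$ to $y$ along $\phi$ in time $T$. We claim that the first
variations $\delta\phi(T)$ produced by the variations $\delta u\in L^2$ fill
$X$. Let $\xi(T)$ be orthogonal to all of them, and solve
$\dot\xi=-Y'(\phi)^*\xi$ backwards in time. Explicitly,
\[
\dot\xi_p=-\xi_q,\qquad
\dot\xi_q=U''(q)\xi_p-\gamma\lambda^2\Lambda^*\xi_r,\qquad
\dot\xi_r=\gamma\xi_r-\Lambda\xi_p .
\]
Then $0=\xi(T)\cdot\delta\phi(T)=\int_0^T\xi\cdot\sigma\,\delta u\,dt$ for all
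$\delta u$, so $\xi_r\equiv0$. Therefore $z=\xi_p$ satisfies $z_1\equiv0$ and
$\ddot z=-U''(q)z$. The matrix $U''$ is block tridiagonal, and by \textbf{K2}
the blocks next to the diagonal are invertible. If $z_1,\dots,z_j$ vanish
identically, the $j$-th row shows that $z_{j+1}$ does too. Thus $\xi\equiv0$,
which proves the claim.

Choose variations $\delta u_k$ whose images form a basis of $X$. By the
implicit function theorem, for $(x',y')$ near $(x,y)$ some control
$u+\sum_kc_k\,\delta u_k$ steers $x'$ to $y'$, and $c_k\to0$ as
$(x',y')\to(x,y)$. Hence $\limsup V_T(x',y')\le I(\phi)$. So $V_T$ is upper
semicontinuous, and so is $V=\inf_TV_T$.

(ii) By \textbf{K1} with $\eps=0$, the free trajectory from $x$ comes
arbitrarily close to $K$. Since $K$ is a compact set of rest points, the
trajectory has an $\omega$-limit point $a(x)\in K$. For $a\in K$ we have
$V(a,a)=0$, so (i) gives
\begin{equation}\label{near}
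V(a,y)+V(y,a)\to0\quad\text{as }y\to a .
\end{equation}
Thus $a(x)$ is reached at zero cost from each point of the free trajectory
from $x$. In particular $V(x,K)=0$.

Write $x\prec y$ if $V(x,y)<\infty$. This relation is transitive, and
$x\prec y$ implies $Jy\prec Jx$. On $K$ it is therefore an equivalence
relation. If $x'$ is close to $x$, its free trajectory passes close to $a(x)$,
so $a(x)\prec a(x')$ by \eqref{near}. The $\prec$-class of $a(x)$ is thus
locally constant in $x$, hence constant. Consequently
$x\prec a(x)\prec a(Jy)\prec y$.
\end{proof}

From now on we fix a point $a_i$ in each $K_i$. By the triangle inequality,
$V(K_i,\cdot)=V(a_i,\cdot)$ and $V(\cdot,K_i)=V(\cdot,a_i)$.

\section{The invariant measure at low temperature}\label{sec:measure}

Given $\rho,T>0$, put $B=B(\rho)$ and $x_k=x(kT)$. Define
\[
N=\min\{k\ge1:x_k\in B\},\qquad
Q(x,A)=E_x\sum_{k=1}^N\mathbf 1_A(x_k).
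\]
We first bound the return time $N$. Part (ii) uses the cutting argument of
\cite[Chapter~4, Lemma~2.2]{FW}, as does \cite[Lemma~3.5]{RT}.

\begin{lemma}\label{return}
For all $\rho,T>0$ there is $\eps_1>0$ such that, for every compact set $C$:

\emph{(i)} $E_xN$ is bounded for $x\in C$ and $0\le\eps\le\eps_1$.

\emph{(ii)} For every $\alpha\ge0$ there is $M$ such that
$\sup_{x\in C}P_x(N>M)\le e^{-\alpha/\eps}$ for all small $\eps$.
\end{lemma}

\begin{proof}
(i) Since $K$ is a compact set of rest points, continuity in $(x,g)$ gives
$\delta,\eps_1>0$ with the following property. For $\eps\le\eps_1$, the process
started in $\overline{B(\delta)}$ stays in $B$ during $[0,T]$ with probability
at least $1/2$. Let a trial consist of waiting for the process to hit
$B(\delta)$, and then running it until it leaves $B$ (failure) or a time $T$
has passed (success). Repeat until the first success, by the end of which
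the time $NT$ has been reached. Every trial starts in the compact set
$C\cup\overline B$, so by \textbf{K1} its conditional mean duration is at most
a constant $c$. The mean number of trials is at most $2$. Hence
$T\,E_xN\le2c$.

(ii) Let $F_M$ be the closed set of paths on $[0,MT]$ with
$\phi(kT)\notin B$ for $1\le k\le M$. By Lemma~\ref{paths} it is enough to find
$M$ such that all paths in $F_M$ starting in $C$ have action greater than
$\alpha+1$. Suppose there is no such $M$. For each $j$, take a path in
$F_{j^2}$ which starts in $C$ and has action at most $\alpha+1$, and cut it
into $j$ pieces of equal duration. One piece $\psi_j\in F_j$ has action at most
$(\alpha+1)/j$. By \eqref{energy} and \eqref{conf} the points $\psi_j(0)$ are
bounded, and the controls of the $\psi_j$ tend to zero in $L^2$. So a
subsequence of $\psi_j$ converges locally uniformly to a free trajectory. This
trajectory has $N=\infty$, contrary to (i) with $\eps=0$.
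\end{proof}

Next we recall two classical identities, with their proofs. The first is Kac's
formula \cite{Ka}, and the second is the Markov chain tree formula
\cite[Chapter~6, Lemma~3.1]{FW}.

\begin{lemma}\label{kac}
For $0<\eps\le\eps_1$ and every Borel set $A$,
\[
\mu_\eps(A)=\int_BQ(x,A)\,\mu_\eps(dx).
\]
\end{lemma}

\begin{proof}
Let $P$ be the law of the stationary process. Split the event $\{x_j\in A\}$
according to the last visit to $B$ before step $j$, and shift that visit to
step $0$:
\[
\mu_\eps(A)=\sum_{k=1}^jP(x_0\in B,\ N\ge k,\ x_k\in A)
+P(x_0,\dots,x_{j-1}\notin B,\ x_j\in A).
\]
The last term is at most $P(N\ge j)$. It tends to zero as $j\to\infty$, because
$N$ is almost surely finite from every starting point.
\end{proof}

\begin{lemma}\label{tree}
The invariant probability vector of a stochastic matrix $(\Pi_{ij})$ with
positive entries is proportional to
\[
Z_i=\sum_{\{i\}\text{\rm-graphs }\Gamma}\ \prod_{(k\to l)\in\Gamma}\Pi_{kl}.
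\]
\end{lemma}

\begin{proof}
The invariant vector is unique, so it suffices to check that
$Z_j\sum_{k\ne j}\Pi_{jk}=\sum_{i\ne j}Z_i\Pi_{ij}$. Both sides are the total
weight of the graphs which have one arrow from each vertex to another vertex,
and whose only cycle passes through $j$. On the left one singles out the arrow
of the cycle leaving $j$, and on the right the one entering $j$.
\end{proof}

We come to the main estimate. Let $D$ be as in Theorem~\ref{main}, and let
$B_i$ be the open $\rho$-neighborhood of $K_i$.

\begin{proposition}\label{key}
For every $h>0$ one can choose $\rho$ and $T$ so that the $B_i$ are disjoint
and, for all small $\eps$,
\begin{equation}\label{keyeq}
\bigl|\eps\log Q(x,A)+V(K_i,A)\bigr|\le3h
\end{equation}
for all $i$, all $x\in B_i$ and all $A\in\{B_1,\dots,B_L,D\}$. In addition,
$|V(K_i,B_j)-V(K_i,K_j)|\le h$.
\end{proposition}

\begin{proof}
By upper semicontinuity we can take $\rho$ so small that the $B_i$ are
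disjoint and
\[
V(a_i,x)<h\quad\text{and}\quad V(x,a_i)<h\qquad\text{for }x\in\overline{B_i}.
\]
The last assertion then follows from the triangle inequality.

The sets $\{x:V_t(x,a_i)<h\}$, $t>0$, are open and cover $\overline{B_i}$. They
increase with $t$, since a path may rest at $a_i$. So one of them contains
$\overline{B_i}$. From any $x\in\overline{B_i}$ we can therefore go to $a_i$ in
a fixed time, rest there as long as we wish, and then follow a fixed path into
$A$ of action less than $V(K_i,A)+h$. There are finitely many pairs $(i,A)$.
Hence, for one sufficiently large $T$, every $x\in\overline{B_i}$ is joined to
every $A$ by a path of duration exactly $T$ and action less than
$V(K_i,A)+2h$.

Since $N\ge1$ and $A$ is open, Lemma~\ref{paths} gives, for small $\eps$,
\[
Q(x,A)\ge P_x(x_1\in A)\ge e^{-(V(K_i,A)+3h)/\eps}.
\]
For the upper bound take $M$ from Lemma~\ref{return}(ii), with
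$C=\overline{B_i}$ and $\alpha=V(K_i,A)$. The Markov property at the first visit
to $A$ after step $M$ gives
\[
Q(x,A)\le\sum_{k=1}^MP_x(x_k\in\overline A)
+P_x(N>M)\,\sup_{y\in A}\,(1+E_yN).
\]
The last term is $O(e^{-V(K_i,A)/\eps})$ by Lemma~\ref{return}. Any path from
$\overline{B_i}$ to $\overline A$ has action at least
$V(a_i,\overline A)-h$, and $V(a_i,\overline A)=V(a_i,A)$ by upper
semicontinuity. By Lemma~\ref{paths}, each of the first $M$ terms is therefore
at most $e^{-(V(K_i,A)-2h)/\eps}$ for small $\eps$. This proves \eqref{keyeq}.
\end{proof}

\begin{proof}[Proof of \eqref{ldp}]
Fix $h>0$, take $\rho$ and $T$ from Proposition~\ref{key}, and let $\eps$ be
small enough. Below, $O(h)$ denotes a quantity bounded by $h$ times a constant
depending only on $L$.

Lemma~\ref{kac} with $A=X$ reads $1=\int_BE_xN\,\mu_\eps(dx)$. So $\mu_\eps(B)$
is bounded away from zero, by Lemma~\ref{return}(i). With $A=B_i$ it shows that
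$\mu_\eps(B_i)>0$. Let $Q_i(A)$ be the average of $Q(\cdot,A)$ over $B_i$ with
respect to $\mu_\eps$. These averages also satisfy \eqref{keyeq}, and
Lemma~\ref{kac} becomes
\begin{equation}\label{balance}
\mu_\eps(A)=\sum_i\mu_\eps(B_i)\,Q_i(A).
\end{equation}
Exactly one of $x_1,\dots,x_N$ lies in $B$, so the matrix $\Pi_{ij}=Q_i(B_j)$
is stochastic. By \eqref{balance} its invariant vector is
$\mu_\eps(B_i)/\mu_\eps(B)$. Since $\eps\log\Pi_{ij}=-V(K_i,K_j)+O(h)$,
Lemma~\ref{tree} gives
\[
\eps\log\mu_\eps(B_i)=-W_i+\min_jW_j+O(h).
\]
Now take $A=D$ in \eqref{balance}:
\[
\eps\log\mu_\eps(D)=-\min_i\bigl(W_i+V(K_i,D)\bigr)+\min_jW_j+O(h)
=-\inf_DW+O(h).
\]
Let $\eps\to0$ and then $h\to0$.
\end{proof}

\section{The rate function and the energy}\label{sec:rate}

\subsection{Comparison with equilibrium}

\begin{proof}[Proof of \eqref{eq0}]
We reverse arrows as in \cite[Proposition~4.1]{RT}. Let $\eta=0$. By
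\eqref{rev},
\[
G(x)+V(x,y)=G(y)+V(Jy,Jx).
\]
In an $\{i\}$-graph, reverse the arrows leading from $j$ to $i$. The result is
a $\{j\}$-graph, and the total cost changes by $G(a_j)-G(a_i)$. Thus
$W_j-G(a_j)\le W_i-G(a_i)$ for all $i,j$, so $W_i=G(a_i)+c$ for a constant $c$.
By Proposition~\ref{cost}(ii),
\[
\min_i\bigl(W_i+V(a_i,x)\bigr)=c+G(x)+\min_iV(Jx,a_i)=c+G(x).
\]
The minimum of $G$ is attained on $K$, and $G$ is constant on each class by
\eqref{energy}. So $\min_jW_j=c+\min G$, and \eqref{eq0} follows.
\end{proof}

\begin{proof}[Proof of \eqref{comp}]
At $\eta=0$ the two minima in \eqref{W} equal $G(x)-\min G+m$ and $m$. By
\eqref{Icomp}, for general $\eta$ each of them lies between $(1+|\eta|)^{-1}$
and $(1-|\eta|)^{-1}$ times its value at $\eta=0$. Subtracting gives
\eqref{comp}.
\end{proof}

Theorem~\ref{main} is now proved. The rest of the paper justifies the way we
have stated it.

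\subsection{A counterexample with several wells}

In \cite[Corollary~4.3]{RT} the bounds without $m$ are inferred directly from
\eqref{Icomp}. This overlooks the subtraction in \eqref{W}. Our example consists
of two particles joined by a long weak spring, and one trap. The energy is
lowest when the hot particle is trapped, but the cold particle is much harder
to release. The mechanism is Landauer's blowtorch effect \cite{La,MN}.

\begin{proposition}\label{counter}
There is a chain satisfying \eqref{conf}, \textbf{K1} and \textbf{K2}, with
$0<\eta<1$, for which $W^{(\eta)}$ is positive at the unique minimum point of
$G$ and vanishes at another point. Thus both inequalities in \eqref{comp} fail
if the terms containing $m$ are omitted.
\end{proposition}

\begin{proof}
Take $n=2$, $d=\gamma=\lambda=1$ and $\eta=1-\kappa$, with $\kappa>0$ small.
Let $U^{(1)}(z)=z^2/2+v(z)$ and $U^{(2)}(z)=\kappa(z-\ell)^2/2$, so that
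\[
\Phi(q)=v(q_1)+v(q_2)+\kappa s^2/2,\qquad s=q_1-q_2-\ell .
\]
The smooth function $v$ equals $z^2/2$ for $|z|\le1/2$ and for large $|z|$. It
equals $1$ on $[-2\ell,-1]$ and $2$ on $[1,2\ell]$. Outside these two intervals,
$zv'(z)>0$ for $z\ne0$. Its restriction to $[-1,1]$ is fixed once and for all.
Given $\kappa$, we choose $\ell$ so that
\begin{equation}\label{ell}
\kappa(\ell-2)>\max_{[-1,1]}|v'|\ \ (\ge2).
\end{equation}
Conditions \eqref{conf} and \textbf{K2} clearly hold.

We shall use two facts. First, every smooth curve $q(t)$ lifts to a path with
$p=\dot q$ and $r=q+\ddot q+\nabla\Phi(q)$, whose action is
\begin{equation}\label{lift}
\frac14\int\Bigl(\frac{f_1^2}{2-\kappa}+\frac{f_2^2}{\kappa}\Bigr)dt,\qquad
f=\dot q+\Bigl(1+\frac d{dt}\Bigr)\bigl(\ddot q+\nabla\Phi(q)\bigr).
\end{equation}
Second, the linear system
\begin{equation}\label{lin}
\ddot z=-(1+\omega^2)z+y,\qquad\dot y=z-y
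\end{equation}
is exponentially stable for $\omega>0$. This is the Routh--Hurwitz criterion
for the polynomial $\zeta^3+\zeta^2+(1+\omega^2)\zeta+\omega^2$.

\smallskip\noindent\emph{The critical set.}
At a critical point $p=0$, $r=q$ and $v'(q_2)=\kappa s=-v'(q_1)$. Suppose
$s\ne0$. Then each $|q_i|$ is less than $1$ or greater than $2\ell$. If one is
less than $1$, then $|s|>\ell-2$, contradicting \eqref{ell}. If both are
greater than $2\ell$, then $q_2$ and $-q_1$ have the sign of $s$, contradicting
the definition of $s$. So $s=0$, and $K$ consists of five pieces:
\[
\begin{array}{c|ccccc}
q_2&[-2\ell,-\ell-1]&-\ell&[1-\ell,-1]&0&[1,\ell]\\ \hline
G&2&1&3&2&4
\end{array}
\]
By \eqref{lift}, slow motion along one of the three segments has arbitrarily
small action. So each class is a union of pieces. Let $a_1\in K_1$ and
$a_2\in K_2$ be the critical points with $q_2=-\ell$ and $q_2=0$. Then $a_1$ is
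the unique minimum point of $G$.

\smallskip\noindent\emph{Condition} \textbf{K1}.
The drift is the sum of a bounded field and a linear one, whose normal modes
are \eqref{lin} with $\omega^2=1$ and $\omega^2=1+2\kappa$. Hence there is a
positive definite quadratic form $\Psi$ with $\mathcal L_\eps\Psi\le c-|x|^2$
for $0\le\eps\le\eps_0$, where $\mathcal L_\eps$ is the generator. The
Krylov--Bogoliubov argument gives an invariant measure. By Dynkin's formula,
$E_x\Psi(x(t))\le\Psi(x)+ct$, and a large closed ball is hit in mean time at
most $\Psi(x)$.

Along free trajectories $\dot G=-|r-q|^2$, and a free trajectory with
$r\equiv q$ is constant. By LaSalle's principle every free trajectory
approaches $K$. By continuity and compactness there are $t,\delta>0$ such that
every solution of \eqref{int} which starts in the ball and has
$\sup_{[0,t]}|g|\le\delta$ enters $B(\rho)$ by time $t$. For $g=\sqrt\eps\,w$
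this condition has probability bounded below, uniformly in $\eps\le\eps_0$.
Repeated trials, as in Lemma~\ref{return}(i), now give the bound on
$E_x\tau_\rho$.

\smallskip\noindent\emph{The cost from $K_1$ to $K_2$ is bounded.}
From here on, constants do not depend on $\kappa$ or $\ell$. Fix a smooth
$\chi:\R\to[0,1]$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. The curve
\[
q(t)=\bigl(\chi(t),\,\chi(\kappa t)-\ell\bigr),\qquad0\le t\le1/\kappa,
\]
lifts to a path from $a_1$ to the middle segment. Along it $f_2=O(\kappa)$,
while $f_1=O(1)$ for $t\le1$ and $f_1=O(\kappa)$ afterwards. By \eqref{lift}
its action is at most a constant $c_0$.

Arbitrarily near the end $q_2=-1$ of the middle segment there are points with
$q_2>-1$ and $G<3$. On the hyperplane $q_2=-1$ we have $G\ge3$, because either
$q_1\ge1$ or $\kappa s^2/2\ge\kappa(\ell-2)^2/2\ge2$. The free trajectories
from these points cannot cross the hyperplane, so they converge to $a_2$. With
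\eqref{near} this gives $V(K_1,K_2)\le c_0$.

\smallskip\noindent\emph{The cost of leaving $K_2$ is larger.}
Consider a path from $a_2$ with action at most $c_0+1$. Then
$\|f_2\|_{L^2}=O(\sqrt\kappa)$. By \eqref{energy}, $\kappa s^2$ is bounded, so
$\kappa s=O(\sqrt\kappa)$. As long as $|q_2|\le1/2$,
\[
\ddot q_2=-2q_2+r_2+\kappa s,\qquad\dot r_2=q_2-r_2+f_2,
\]
with zero initial data. By the stability of \eqref{lin},
$q_2=O(\sqrt\kappa)$ uniformly in time. For small $\kappa$ the path therefore
never reaches $|q_2|=1/2$, and meets no other critical point. Thus
$K_2=\{a_2\}$, and $V(K_2,K_k)\ge c_0+1$ for $k\ne2$.

\smallskip\noindent\emph{Conclusion.}
Let $i\ne j$. In an $\{i\}$-graph, replacing the arrow which leaves $j$ by
$i\to j$ produces a $\{j\}$-graph. Hence
\[
W_j\le W_i+V(K_i,K_j)-\min_{k\ne j}V(K_j,K_k).
\]
With $(i,j)=(1,2)$ this gives $W_2\le W_1-1$. With $j=1$ it shows that
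$W^{(\eta)}(a_1)=W_1-\min_kW_k$, which is thus at least $1$. On the other hand,
$W^{(\eta)}$ vanishes on any class $K_k$ for which $W_k$ is minimal.
\end{proof}

\begin{remark}\label{rem:conf}
We return to the meaning of confinement. Assume only \textbf{K1} and
$U(q)\to\infty$, which suffices for Section~\ref{sec:paths} and for
\eqref{Icomp} and \eqref{rev}. Free trajectories do not increase $G$ and
accumulate on $K$, so $G$ and $\Phi$ are bounded below. For any smaller
$\lambda^2$, the new $\Phi$ is a proper convex combination of this one and $U$,
and so satisfies \eqref{conf}. For given potentials, \textbf{K1} can therefore
hold without \eqref{conf} for at most one value of $\lambda^2$.

Suppose this happens. Take points $y_k\to\infty$ with $G(y_k)$ bounded, and a
sphere $S$ about the origin enclosing the closure of $D\cup B(\rho)$. Follow the
free trajectory from $y_k$ until it first meets $S$, and reverse it. The
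resulting paths start on $S$, never go inside it, and have bounded action by
\eqref{Icomp} and \eqref{rev}. Their durations tend to infinity, by the bound
on solutions in Section~\ref{sec:paths}. By Lemma~\ref{paths} there is then a
constant $c$ such that, for every $T$, the process started at a suitable point
of $S$ avoids $D\cup B(\rho)$ up to time $T$ with probability at least
$e^{-c/\eps}$ for small $\eps$. So Lemma~3.5 of \cite{RT}, on which the upper
bound there rests, fails in this case. The proof in \cite{RT} does not cover
it, and we make no claim about it.
\end{remark}

\end{document}
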